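# Zeros and exponential profiles without a sign condition, and the sharp rate for finite free convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For polynomials with nonpositive zeros, convergence of the zero distribution is known to be equivalent to the existence of an exponential profile of the coefficients. We extend this equivalence to all real-rooted polynomials, with universal finite-degree error bounds. The main ingredient is a sharp quantitative form of Grace's apolarity theorem. It also shows that the zero distribution of a finite free convolution of degree $n$ is always within Kolmogorov distance $j_0/(\pi n)$ of the corresponding free convolution, where $j_0$ is the first positive zero of the Bessel function $J_0$. The constant $j_0/\pi=0.7654\ldots$ is optimal.

## 1. Introduction

Let $P\not\equiv0$ be a real polynomial of degree at most $n$ with only real zeros. Let $\mu_P$ be the probability measure on $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$ with mass $1/n$ at each zero and the remaining mass at $\infty$. Write
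$$G_\mu(z)=\int\frac{d\mu(x)}{z-x},\qquad I_\mu=\bigl(\mu\{0\},\,1-\mu\{\infty\}\bigr).$$
For measures on $\mathbb R$, let $F_\mu$ be the distribution function and $d_K(\mu,\nu)=\sup|F_\mu-F_\nu|$. The finite free convolutions of $p=\prod_{i=1}^n(z-x_i)$ and $q=\prod_{j=1}^n(z-\beta_j)$ are given by permanents [MSS]:
$$p\boxplus_nq=\frac1{n!}\operatorname{per}(z-x_i-\beta_j),\qquad p\boxtimes_nq=\frac1{n!}\operatorname{per}(z-x_i\beta_j).$$
If all $x_i,\beta_j$ are real, the first is real-rooted. So is the second if moreover all $\beta_j\ge0$.

### Previous results

*Profiles.* Jalowy, Kabluchko and Marynych [JKM, Theorems 2.2 and 2.4] consider polynomials $P_n=\sum a_{k:n}x^k$ with nonpositive zeros. They prove that $\mu_{P_n}$ converges to a measure $\mu$ with $I_\mu\neq\emptyset$ if and only if, after normalization, $\frac1n\log a_{\lfloor\alpha n\rfloor:n}$ converges to a profile $g(\alpha)$. In that case $t=e^{-g'(\alpha)}$ solves $tG_\mu(t)=\alpha$. This extends [VFO] and [AFPU], and the latter also treats even real-rooted polynomials. For general zeros, Eremenko [E] finds the limit of the concave majorant of $\frac1n\log|a_{k:n}|$, which does not determine the zero distribution.

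*Convolutions and derivatives.* The convergences $\boxplus_n\to\boxplus$ and $\boxtimes_n\to\boxtimes$ were proved for compact supports in [M, AP, AGP] and for half-lines in [AFPU, JKM]. Fujie [F] removed the support restrictions and obtained convergence in $d_K$, without a rate. The limit under repeated differentiation is a free convolution power [St, HK, AGP, AFPU, JKM].

The known quantitative results include $1/n$ expansions of moments [AGP] and an $O(1/n)$ estimate for the finite $R$-transform at real points, with a constant depending on the limit law [AF]. It is also known that the largest zero of a finite free convolution is at most the right endpoint of the support of the free convolution [MSS, KSY]. To my knowledge, no rate in $d_K$ valid for all inputs was known.

### New results

For $\zeta\ne0$ with $\operatorname{Im}\zeta\ge0$, put $f_\zeta(x)=\zeta/(\zeta-x)$ and $f_\zeta(\infty)=0$. Call $\zeta$ an **$\alpha$-saddle** of $\mu$ if
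$$\int|f_\zeta|^2\,d\mu\le\alpha=\int f_\zeta\,d\mu .\tag{1.1}$$
The equality says $\zeta G_\mu(\zeta)=\alpha$, and the inequality selects a branch. Arguments of points in the closed upper half-plane are taken in $[0,\pi]$.

For $P=\sum_{k=0}^na_kx^k$ define
$$M_k(P)=\max\bigl(|a_k|,\ |a_{k-1}a_{k+1}|^{1/2}\bigr).$$
Let $V_k(P)$ be the number of sign changes in $a_k,\dots,a_n$, with zero terms deleted. Throughout, $c=j_0/\pi$, where $j_0=2.4048\ldots$

**Theorem 1 (zeros and profiles, arbitrary real zeros).**

**(a)** Let $\mu$ be a probability measure on $\hat{\mathbb R}$. For each $\alpha\in I_\mu$ there is exactly one $\alpha$-saddle $\zeta_\mu(\alpha)$. The function $\zeta_\mu$ is continuous, and its restriction to any nonempty open subinterval determines $\mu$. Put
$$g_\mu(\alpha)=\int_{\mathbb R}\log\Bigl|\frac{\zeta_\mu(\alpha)-x}{\mathrm i-x}\Bigr|\,d\mu(x)-\alpha\log|\zeta_\mu(\alpha)|.$$

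**(b)** Let $P$ be real-rooted of degree at most $n$, and let $\mu=\mu_P$. For all integers $k,l$ with $k/n,\ l/n\in I_\mu$,
$$0\le n\,g_\mu(k/n)-\log\frac{M_k(P)}{|P(\mathrm i)|}\le\log(3n^2),\tag{1.2}$$
$$\Bigl|V_k(P)-V_l(P)-\frac n\pi\int_{k/n}^{l/n}\arg\zeta_\mu(\alpha)\,d\alpha\Bigr|<2c.\tag{1.3}$$

**(c)** Let $P_n$ be real-rooted of degree at most $n$, and let $J\subset(0,1)$ be a nonempty open interval. The following are equivalent.

1. $\mu_{P_n}$ converges weakly on $\hat{\mathbb R}$ to a measure $\mu$ with $J\subset I_\mu$.
2. There are constants $C_n>0$ and functions $g,s:J\to\mathbb R$ such that, for all $\alpha,\beta\in J$,
$$\frac1n\log\frac{M_{\lfloor\alpha n\rfloor}(P_n)}{C_n}\to g(\alpha),\qquad \frac{V_{\lfloor\alpha n\rfloor}(P_n)-V_{\lfloor\beta n\rfloor}(P_n)}n\to s(\beta)-s(\alpha).$$

In this case $g$ and $s$ are $C^1$, and $\zeta_\mu=\exp(-g'+\mathrm i\pi s')$ on $J$.

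If the zeros are nonpositive, then $V_k=0$, and $M_k=|a_k|$ by Newton's inequalities. Part (c) then gives the equivalence of [JKM]. In general both modifications are needed: $(x^2-1)^m$ has vanishing odd coefficients, and $P(x)$ and $P(-x)$ have the same $|a_k|$. The order $\log n$ in (1.2) is optimal, as $(1+x)^n$ shows.

For $n\ge2$ let $b_k=x^{n-k}(x-1)^k$ and
$$c_n=n\max_{1\le k\le l\le n/2}d_K\bigl(\mu_{b_k\boxtimes_nb_l},\ \mu_{b_k}\boxtimes\mu_{b_l}\bigr).$$

**Theorem 2 (sharp rate).** Let $p,q$ be monic and real-rooted of degree $n\ge2$. Let $(r,\rho)$ be either $(p\boxplus_nq,\ \mu_p\boxplus\mu_q)$ or, if $q$ has nonnegative zeros, $(p\boxtimes_nq,\ \mu_p\boxtimes\mu_q)$. Then
$$d_K(\mu_r,\rho)\le\frac{c_n}n<\frac{j_0}{\pi n}.$$
For each $n$ and each of the two convolutions, the value $c_n/n$ is attained. Moreover $\sup_nc_n=j_0/\pi$.

**Corollary 3.** In the setting of Theorem 2 the following hold.

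**(a)** The $i$-th smallest zero $z_i$ of $r$ satisfies $F_\rho(z_i)>(i-c)/n$ and $F_\rho(z_i-)<(i-1+c)/n$.

**(b)** For all probability measures $\mu,\nu$ on $\mathbb R$,
$$d_K(\mu_{p\boxplus_nq},\mu\boxplus\nu)<d_K(\mu_p,\mu)+d_K(\mu_q,\nu)+c/n.$$

**(c)** Let $0\le k<n$ and $t=1-k/n$, and let $D_t$ be dilation by $t$. The uniform distribution on the $n-k$ zeros of $p^{(k)}$ is at Kolmogorov distance less than $c/(n-k)$ from $D_t(\mu_p^{\boxplus1/t})$.

**(d)** Every zero of $p\boxplus_nq$ lies in the support of $\mu_p\boxplus\mu_q$, even when this support is disconnected.

Section 2 bounds $c_n$ using the Jacobi differential equation. Section 3 shows that polynomials with two distinct zeros are the worst case, which proves Theorem 2. Section 4 proves Theorem 1.

## 2. Two distinct zeros

**Proposition 4.** We have $c_n<c$ for all $n\ge2$, and $c_{2k}\to c$.

*Proof.* Fix $1\le k\le l\le n/2$ and put $\sigma=l-k$, $\tau=n-k-l$, so that $n=2k+\sigma+\tau$. Comparing ratios of consecutive coefficients gives
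$$b_k\boxtimes_nb_l=\sum_j(-1)^j\frac{\binom kj\binom lj}{\binom nj}x^{n-j}=\text{const}\cdot x^{n-k}\,{}_2F_1(-k,k+\sigma+\tau+1;\sigma+1;x).$$
The last factor is a multiple of the Jacobi polynomial $P_k^{(\sigma,\tau)}(1-2x)$, so it has $k$ simple zeros in $(0,1)$. We use the coordinate $w=\log\frac x{1-x}$ and denote these zeros by $w_1<\dots<w_k$. In this section a prime means $d/dw=x(1-x)\,d/dx$. Put
$$Q_\lambda=\lambda x(1-x)-\frac{\sigma^2}4(1-x)-\frac{\tau^2}4x,\qquad S_\lambda(w)=\int_{-\infty}^w\sqrt{(Q_\lambda)_+}\,dw.$$

The law of the product of two free projections [VDN, §3.6] is
$$\mu_{b_k}\boxtimes\mu_{b_l}=\Bigl(1-\frac kn\Bigr)\delta_0+\frac{\sqrt{(n^2x(1-x)-\sigma^2(1-x)-\tau^2x)_+}}{2\pi n\,x(1-x)}\,\mathbf 1_{(0,1)}\,dx.$$
Its continuous part is $dS/(\pi n)$, where $S=S_{n^2/4}$. In particular $S(+\infty)=k\pi$. We shall prove, for all integers $\sigma,\tau\ge0$ and $k\ge1$, that
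$$S(w_i)<j_0+(i-1)\pi\qquad(1\le i\le k).\tag{2.1}$$
The symmetry $x\leftrightarrow1-x$, $\sigma\leftrightarrow\tau$ then gives $S(w_i)>i\pi-j_0$. Together these bounds give $\sup_w|S(w)-\pi\#\{i:w_i\le w\}|<j_0$, and hence $c_n<c$.

**Step 1: the differential equation.** Let $\lambda\ge\lambda_0:=n(n+2)/4$. Define $\kappa\ge k$ by $\lambda=(\kappa+\frac{\sigma+\tau}2)(\kappa+\frac{\sigma+\tau}2+1)$. By the hypergeometric equation,
$$\psi_\lambda=x^{\sigma/2}(1-x)^{\tau/2}\,{}_2F_1(-\kappa,\kappa+\sigma+\tau+1;\sigma+1;x)$$
satisfies $\psi_\lambda''+Q_\lambda\psi_\lambda=0$. The zeros of $\psi_{\lambda_0}$ are the $w_i$. We often omit the index $\lambda$ on $Q$ and $\psi$.

As $w\to-\infty$, $\psi$ stays bounded, while $\psi'$ and $Q\psi^2$ tend to $0$. Since $(\psi\psi')'=\psi'^2-Q\psi^2$, the function $\psi$ has no zero on a left half-line where $Q\le0$. For $\lambda=\lambda_0$ the same holds on right half-lines. Hence all $w_i$ lie in the interval $\{Q_{\lambda_0}>0\}$. For every $\lambda\ge\lambda_0$ we may therefore write
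$$Q=\lambda\Delta(x),\qquad\Delta(x)=(x-x_-)(x_+-x),\qquad0\le x_-<x_+\le1.$$
By Sturm comparison, the first zero $w_1(\lambda)$ of $\psi_\lambda$ exists and decreases with $\lambda$. It therefore stays in $\{Q_\lambda>0\}$. It is a simple zero, so it is smooth in $\lambda$.

**Step 2: spacing.** Take $\lambda=\lambda_0$. The formula
$$Q=\lambda\,\frac{((1-x_-)e^w-x_-)\,(x_+-(1-x_+)e^w)}{(1+e^w)^2}$$
shows that $\log Q$ is concave in $w$ on $\{Q>0\}$. So $A=Q^{-1/4}$ is convex. The function $\chi=A\sin(S_{\lambda_0}-S_{\lambda_0}(w_i))$ solves $\chi''+(Q-A''/A)\chi=0$. Since $Q-A''/A\le Q$, Sturm comparison gives
$$S_{\lambda_0}(w_{i+1})-S_{\lambda_0}(w_i)\le\pi.$$
As $S\le S_{\lambda_0}$, (2.1) will follow from $S_{\lambda_0}(w_1)<j_0$.

**Step 3: an auxiliary function.** Put $D(t)=\sqrt{(t-x_-)(t-x_+)}$ and
$$h=\frac1{2\lambda}\int_{x_+}^\infty\frac{dt}{(t-x)D(t)}.$$
This is analytic in $x<x_+$. We claim that, for $0<x<x_+$,
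$$2Qh'+Q'h=x(1-x),\qquad h'''>0.\tag{2.2}$$
The first assertion follows by integrating over $t$ the identity
$$\frac1{D(t)}\Bigl(\frac{2\Delta(x)}{(t-x)^2}+\frac{\partial_x\Delta(x)}{t-x}\Bigr)=\partial_t\frac{2D(t)}{t-x}.$$

For the second, put $v=(t-1)x/(t-x)$. Then $\partial_w(t-x)^{-1}=\partial_tv$ and $\partial_wv=v(1-v)$. Hence
$$\partial_w^3(t-x)^{-1}=(1-6v+6v^2)\,\partial_tv.$$
As $t$ increases from $x_+$ to $\infty$, $v$ increases from a value $v_0\le0$ to $x$, and
$$v-v_0=\frac{x(1-x)(t-x_+)}{(x_+-x)(t-x)}.$$
Therefore
$$h'''=\int_{v_0}^x\frac{1-6v+6v^2}{\sqrt{v-v_0}}\,m(v)\,dv,$$
where $m(v)$ is a positive multiple of $((t-x)(t-x_-))^{-1/2}$. In particular $m$ is positive, bounded and decreasing. With $d=\frac12-v_0\ge\frac12$, for every $L>0$,
$$\int_{v_0}^{v_0+L}\frac{1-6v+6v^2}{\sqrt{v-v_0}}\,dv=2\sqrt L\Bigl(\frac65L^2-4dL+6d^2-\frac12\Bigr)\ge2\sqrt L\Bigl(\frac83d^2-\frac12\Bigr)>0.$$
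Integration by parts now gives $h'''>0$.

**Step 4: monotonicity in $\lambda$.** The function
$$E=h\psi'^2-h'\psi\psi'+(\tfrac12h''+Qh)\psi^2$$
tends to $0$ at $-\infty$ and satisfies $E'=(\frac12h'''+2Qh'+Q'h)\psi^2$. Thus, at $w=w_1(\lambda)$,
$$h\psi'^2=\int_{-\infty}^{w_1(\lambda)}\bigl(x(1-x)+\tfrac12h'''\bigr)\psi^2\,dw.$$
Let a dot denote differentiation in $\lambda$. Integrating $(\dot\psi'\psi-\dot\psi\psi')'=-x(1-x)\psi^2$ gives, at the same point,
$$\dot w_1\psi'^2=-\int_{-\infty}^{w_1(\lambda)}x(1-x)\psi^2\,dw.$$
By (2.2), $(\sqrt Q\,h)'=x(1-x)/(2\sqrt Q)=\partial_\lambda\sqrt Q$. Hence $\partial_\lambda S_\lambda=\sqrt Q\,h$ on $\{Q>0\}$. Combining these three facts,
$$\frac d{d\lambda}S_\lambda(w_1(\lambda))=\sqrt Q\,(h+\dot w_1)=\frac{\sqrt Q}{2\psi'^2}\int_{-\infty}^{w_1(\lambda)}h'''\psi^2\,dw>0.$$

**Step 5: the limit $\lambda\to\infty$.** Put $x=\xi^2/(4\lambda)$. The hypergeometric series in $\psi_\lambda$ converges locally uniformly in $\xi$ to $\Gamma(\sigma+1)(\xi/2)^{-\sigma}J_\sigma(\xi)$. Its first positive zero therefore tends to the first positive zero $j_\sigma>\sigma$ of $J_\sigma$. By dominated convergence,
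$$S_\lambda(w_1(\lambda))\to\phi(\sigma):=\int_\sigma^{j_\sigma}\sqrt{1-\sigma^2/\xi^2}\,d\xi.$$

Now let $\sigma\ge0$ be real and write $\sigma/j_\sigma=\cos\theta$. We use Watson's formula [W, §15.6] and the standard estimate of it (see [El]), which rests on $K_0$ being decreasing:
$$\frac{dj_\sigma}{d\sigma}=2j_\sigma\int_0^\infty K_0(2j_\sigma\sinh t)e^{-2\sigma t}\,dt<\int_0^\infty K_0(t)e^{-t\cos\theta}\,dt=\frac\theta{\sin\theta}.$$
So $d\phi/d\sigma=\sin\theta\,\frac{dj_\sigma}{d\sigma}-\theta<0$. By Step 4, $S_{\lambda_0}(w_1)<\phi(\sigma)\le\phi(0)=j_0$. This proves (2.1).

Finally let $n=2k$ and $l=k$, so that $\sigma=\tau=0$. Then $S=n\arcsin\sqrt x$, and by Step 5 the first zero satisfies $x\sim j_0^2/n^2$. Hence $\pi c_n\ge S(w_1)\to j_0$. ∎

## 3. A sharp form of Grace's theorem

### 3.1. A Möbius invariant

A *disc* means a closed round disc on the Riemann sphere. Two tuples $X=(x_i)$ and $Y=(y_j)$ in $\hat{\mathbb C}^n$ are *separated* if $X\in K^n$ and $Y\in K'^n$ for some disjoint discs $K,K'$. This is an open condition.

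For $z\notin K$, let $m_X(z)$ be Laguerre's centre of mass. It is obtained by sending $z$ to $\infty$ with a Möbius map, averaging the images of the $x_i$, and mapping back. In finite coordinates,
$$\frac1{z-m_X(z)}=\frac1n\sum_i\frac1{z-x_i}.$$
The construction is holomorphic and Möbius equivariant, and $m_X(z)\in K$ by convexity.

Thus $m_Y\circ m_X$ maps the open disc $\hat{\mathbb C}\setminus K$ into its compact subset $K'$. By the Schwarz–Pick lemma it has a unique fixed point $\omega\in K'$, which attracts every orbit and has multiplier of modulus less than $1$. Put $\eta=m_X(\omega)\in K$. This is a version of the fixed point description of free subordination in [BB].

The point $\omega$ is the limit of the orbit of $y_1$, so $\omega$ and $\eta$ do not depend on the choice of $K,K'$. They are holomorphic in $(X,Y)$ by the implicit function theorem. Define
$$R(X,Y)=\frac1{n!}\operatorname{per}\Bigl(\frac{(y_j-x_i)(\omega-\eta)}{(\omega-x_i)(y_j-\eta)}\Bigr).$$
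The entries are finite cross-ratios. So $R$ is holomorphic, Möbius invariant and symmetric in $X,Y$. If $X$ or $Y$ is a constant tuple, all entries equal $1$ and $R=1$.

In finite coordinates, with $p=\prod(z-x_i)$,
$$R=\frac{\ell(p)}{\Phi},\qquad\ell(p)=\frac1{n!}\operatorname{per}(y_j-x_i),\qquad\Phi=\frac{p(\omega)\prod_j(y_j-\eta)}{(\omega-\eta)^n}.\tag{3.1}$$
Here $\ell(p)$ is the polar form of $p$ evaluated at $Y$, so $\ell$ extends to a linear functional on polynomials of degree at most $n$. Formula (3.1) for $R$ then also holds for non-monic $p$. Grace's theorem [RS, Chapter 3] states that $\ell(p)\ne0$ for separated tuples. Hence $R\ne0$.

The equations defining $\omega$ and $\eta$ say exactly that
$$\partial_\omega\log\Phi=\partial_\eta\log\Phi=0.\tag{3.2}$$

### 3.2. Relation to free convolution

Let $p,q,r,\rho$ be as in Theorem 2, and let $X$ be the tuple of zeros of $p$. For $\operatorname{Im}z>0$, define $Y(z)$ by $y_j=z-\beta_j$ in the additive case and by $y_j=z/\beta_j\in\hat{\mathbb C}$ in the multiplicative case. The tuples are separated by $K'=\{\operatorname{Im}\ge\varepsilon\}\cup\{\infty\}$, for small $\varepsilon>0$, and a large bounded disc $K\subset\{\operatorname{Im}<\varepsilon\}$. Put
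$$L(z)=n\int\log(z-t)\,d(\mu_r-\rho)(t).$$
Then $L(z)\to0$ as $z\to\infty$, and $\operatorname{Im}L$ is the Poisson integral of $\pi n(F_\rho-F_{\mu_r})$. Therefore
$$\sup_{\operatorname{Im}z>0}|\operatorname{Im}L(z)|=\pi n\,d_K(\mu_r,\rho).\tag{3.3}$$

**Lemma 5.** $R(X,Y(z))=e^{L(z)}$ for $\operatorname{Im}z>0$.

*Proof.* In the multiplicative case we may assume by continuity that all $\beta_j>0$. By analyticity we may take $|z|$ large. Choose $K$ bounded and fixed. Choose $K'=z-B$ or $K'=zB$, respectively, where $B$ is a fixed bounded disc, with $0\notin B$ in the second case. Then
$$u_i=\frac{\eta-x_i}{\omega-x_i}=O(1/|z|),\qquad v_j=\frac{y_j-\omega}{y_j-\eta}=O(1),$$
and $\sum u_i=\sum v_j=0$ by (3.2). The entries of the permanent defining $R$ are $1-u_iv_j$. Hence $R\to1$ as $z\to\infty$.

We now use a resolvent factorization in the manner of Haagerup [H]. Let $\mathbf x,\boldsymbol\beta$ be free self-adjoint elements with laws $\mu_p,\mu_q$ under a trace $\varphi$. Let $\mathbf y=z-\boldsymbol\beta$ or $\mathbf y=z\boldsymbol\beta^{-1}$, and define $\mathbf u,\mathbf v$ by the formulas above. Expanding shows that
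$$(\omega-\mathbf x)(1-\mathbf{uv})(\mathbf y-\eta)=(\omega-\eta)(\mathbf y-\mathbf x).$$
Since $(\omega-\eta)(\omega-\mathbf x)^{-1}=1-\mathbf u$ and $\|\mathbf{uv}\|<1$, it follows that
$$(\mathbf y-\mathbf x)^{-1}=(\mathbf y-\eta)^{-1}(1-\mathbf u+\mathbf{uv}-\mathbf{uvu}+\cdots).$$
Multiply on the left by $\partial_z\mathbf y$ and apply $\varphi$. The left side becomes $\varphi((z-\mathbf x-\boldsymbol\beta)^{-1})$ or $\varphi((z-\mathbf x\boldsymbol\beta)^{-1})$, which is $G_\rho(z)$. On the right, $\mathbf u$ and $\mathbf v$ are centred, so freeness kills every term but the first. By (3.2),
$$nG_\rho(z)=\sum_j\frac{\partial_zy_j}{y_j-\eta}=\frac d{dz}\log\Phi.$$
Also $\ell(p)$ is a constant multiple of $r(z)$. So $R$ and $e^L$ have the same logarithmic derivative and the same limit at infinity. ∎

### 3.3. Reduction to two values

**Theorem 6.** For every separated pair of $n$-tuples, $n\ge2$, the number $R(X,Y)$ lies in the sector $\Sigma=\{|\arg|\le\pi c_n\}$.

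*Proof.* By Proposition 4, $\pi c_n<\pi$.

**Tuples with at most two values.** Suppose $X$ and $Y$ each take at most two values. If one of them is constant, then $R=1$. Otherwise, by symmetry and Möbius invariance, we may assume that for some $1\le k\le l\le n/2$:

- $X$ consists of $k$ ones and $n-k$ zeros;
- $Y$ consists of $l$ copies of a point $z$ and $n-l$ copies of $\infty$.

If $\operatorname{Im}z>0$, then $R\in\Sigma$ by Lemma 5, (3.3) and the definition of $c_n$. The remaining $z$ are covered by conjugation and continuity.

**General tuples.** Fix $K,K'$. The set $K^n\times K'^n$ is contractible, and the pairs in which $X$ or $Y$ is constant form a connected subset. So $R$ has a continuous argument $\vartheta$ that vanishes on this subset.

If both tuples take at most two values, then $|\vartheta|\le\pi c_n$. Indeed, merging the two values of $X$ inside $K$ gives a path along which $R$ stays in $\Sigma$ and which ends at $\vartheta=0$.

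The function $\vartheta$ is harmonic in each variable. It therefore attains its maximum and its minimum on $(\partial K)^n\times(\partial K')^n$. Let $(X,Y)$ be such an extremal point, with $\vartheta\ne0$, so that neither tuple is constant. By symmetry it suffices to show that $X$ cannot take three distinct values.

Suppose $x_1,x_2,x_3$ are distinct. Normalize so that $K$ is the closed lower half-plane together with $\infty$, and all $x_i$ are finite and real. Then $K'$ is a bounded disc in the upper half-plane. Thus $\operatorname{Im}\omega>0$, and $\eta=\omega-np(\omega)/p'(\omega)$ is finite.

For $W\in\mathbb C$ there are unique real numbers $\gamma,\delta$, depending $\mathbb R$-linearly on $W$, such that
$$h_W(z)=\frac{(z-\omega)(z-\bar\omega)(\gamma z+\delta)}{(z-x_1)(z-x_2)(z-x_3)}\qquad\text{satisfies}\qquad h_W'(\omega)=W.$$
Put $p_W=p\,(1+h_W)$. This perturbs a real cubic factor of $p$ with simple real zeros. So for small $W$ the polynomial $p_W$ has degree $n$ and a tuple $X_W\in K^n$ of real zeros. Let $\omega_W,\eta_W$ be the points associated with $(X_W,Y)$. They are real-analytic in $W$.

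Since $Y$ is not constant, $m_Y$ is not constant. Hence, for some $C_1\ne0$ and some integer $d\ge1$,
$$m_Y(z)-\omega=C_1(z-\eta)^d+O(|z-\eta|^{d+1}).$$
We have $p_W'(\omega)/p_W(\omega)=n/(\omega-\eta)+W$. Linearizing the fixed point equations therefore gives
$$\eta_W-\eta=m_X'(\omega)(\omega_W-\omega)+\frac{(\omega-\eta)^2}nW+O(|W|^2),$$
$$\omega_W-\omega=m_Y'(\eta)(\eta_W-\eta)+O(|W|^2).$$
As $|m_X'(\omega)m_Y'(\eta)|<1$, we get $\eta_W-\eta=C_2W+O(|W|^2)$ with $C_2\ne0$. It follows that
$$\omega_W-\omega=C_3W^d+O(|W|^{d+1}),\qquad C_3\ne0.$$

Let $\Phi_W$ be the denominator in (3.1) for $p_W$. By (3.2), for $0\le t\le1$,
$$\frac d{dt}\log\Phi_{tW}=\frac{h_W(\omega_{tW})}{1+t\,h_W(\omega_{tW})}=C_3t^dW^{d+1}+O(|W|^{d+2}).$$
On the other hand, $\ell(p_W)/\ell(p)=1+N(W)$ exactly, where $N$ is $\mathbb R$-linear. Thus
$$\vartheta(X_W,Y)-\vartheta(X,Y)=\arg(1+N(W))-\operatorname{Im}\frac{C_3W^{d+1}}{d+1}+O(|W|^{d+2}).$$
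At an extremum the linear part $\operatorname{Im}N$ vanishes identically. Then $\arg(1+N(W))=0$ for all small $W$. The remaining leading term takes both signs as $\arg W$ varies, which contradicts extremality. ∎

### 3.4. Proof of Theorem 2

By Lemma 5 and Theorem 6, $e^{L(z)}\in\Sigma$ throughout the upper half-plane. Since $L\to0$ at infinity and $\pi c_n<\pi$, connectedness gives $|\operatorname{Im}L|\le\pi c_n$. The inequalities and the value of $\sup c_n$ now follow from (3.3) and Proposition 4.

For $\boxtimes_n$, the value $c_n/n$ is attained by definition. For $\boxplus_n$, take the same maximizing pair $p=b_k$, $q=b_l$. The map $x\mapsto x(1-z)/(x-z)$ sends $0,\ 1,\ z,\ z-1$ to $0,\ 1,\ \infty,\ (z-1)^2$. So the additive $R$ at $z$ equals the multiplicative $R$ at $(z-1)^2$. The points $(z-1)^2$ cover the upper half-plane, so (3.3) gives equality in the additive case too. ∎

### 3.5. Proof of Corollary 3

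Part (a) follows from $F_{\mu_r}(z_i)\ge i/n$ and $F_{\mu_r}(z_i-)\le(i-1)/n$.

Part (b) follows from the inequality $d_K(\mu_p\boxplus\mu_q,\mu\boxplus\nu)\le d_K(\mu_p,\mu)+d_K(\mu_q,\nu)$ of [BV, Proposition 4.13].

For (c), take $q=b_{n-k}$. Then $p\boxtimes_nq$ is a positive multiple of $z^kp^{(k)}(z)$. By [NS, (14.13)],
$$\mu_p\boxtimes\mu_q=(1-t)\delta_0+t\,D_t(\mu_p^{\boxplus1/t}).$$
Subtract $(1-t)\delta_0$ from both measures and divide by $t$.

For (d), note that in the additive case $\operatorname{Im}\omega(z)>0\ge\operatorname{Im}\eta(z)$. Lemma 5 and its proof give, on the whole upper half-plane,
$$G_\rho(z)=\frac1{\omega-\eta},\qquad\exp\Bigl(n\int\log(z-t)\,d\rho(t)\Bigr)=p(\omega)\,q(z-\eta)\,G_\rho(z)^n.$$
The functions $\omega$ and $\eta$ have finite boundary values at almost every $x\notin\operatorname{supp}\rho$. Their difference is real there, so both are real. The second formula then shows that $n\rho((x,\infty))$ is an integer. Since $c<1$, Theorem 2 forces $F_{\mu_r}=F_\rho$ off $\operatorname{supp}\rho$. So $F_{\mu_r}$ has no jump there. ∎

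## 4. Proof of Theorem 1

### 4.1. Saddles

**Lemma 7.** Let $\mu_m\to\mu$ weakly on $\hat{\mathbb R}$, $\alpha_m\to\alpha$, and $\varepsilon_m\to0$ in $\mathbb C$. Let $\zeta_m\to\zeta\in\hat{\mathbb C}$, with $\zeta_m\ne0$ and $\operatorname{Im}\zeta_m\ge0$. Suppose that $f_m(x)=\zeta_m/(\zeta_m+\varepsilon_m-x)$ satisfies
$$\int|f_m|^2d\mu_m\le\alpha_m=\int f_m\,d\mu_m.$$

1. If $\alpha\in I_\mu$, then $\zeta\ne0,\infty$.
2. If $\zeta\ne0,\infty$, then $\zeta$ is an $\alpha$-saddle of $\mu$. If also $\varepsilon_m=0$, then $\int\log\bigl|\frac{\zeta_m-x}{\mathrm i-x}\bigr|d\mu_m\to\int\log\bigl|\frac{\zeta-x}{\mathrm i-x}\bigr|d\mu$.

*Proof.* Choose random variables $T_m\to T$ almost surely, with laws $\mu_m$ and $\mu$. The variables $Z_m=f_m(T_m)$ are bounded in $L^2$, hence uniformly integrable. They also satisfy $\mathbb E|1-Z_m|^2\le1-\alpha_m$.

If $\zeta=0$, then $Z_m\to0$ on $\{T\ne0\}$. By Cauchy–Schwarz, $\alpha\le\sqrt{\alpha\,\mu\{0\}}$, so $\alpha\le\mu\{0\}$. If $\zeta=\infty$, the same argument for $1-Z_m$ gives $1-\alpha\le\mu\{\infty\}$. This proves 1.

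For 2, Fatou's lemma gives $\mathbb E|f_\zeta(T)|^2\le\alpha$. In particular $T\ne\zeta$ almost surely. Uniform integrability gives $\mathbb Ef_\zeta(T)=\alpha$. It also gives the last assertion, because the logarithms are bounded in absolute value by a constant times $1+|Z_m|$. ∎

Write $\|P\|_t=\max_{|z|=t}|P(z)|$ and $\operatorname{cap}_\kappa(P)=\inf_{t>0}t^{-\kappa}\|P\|_t$.

**Lemma 8.** Let $P$ be nonconstant and real-rooted. Let $\zeta$, with $\operatorname{Im}\zeta\ge0$, maximize $|P|$ on the circle $|z|=t>0$. Then $\kappa=\zeta P'(\zeta)/P(\zeta)$ is positive, $\zeta$ is a $(\kappa/n)$-saddle of $\mu_P$, and
$$|P(z)|\le|P(\zeta)|\exp\Bigl(\frac\kappa2\Bigl(\frac{|z|^2}{t^2}-1\Bigr)\Bigr)\qquad(z\in\mathbb C).\tag{4.1}$$

*Proof.* Sum over the zeros $x_i$ of $P$ to define $A=\sum|\zeta-x_i|^{-2}$ and $B=\sum x_i|\zeta-x_i|^{-2}$. On the circle,
$$\log|P|^2=\text{const}+\sum\log(t^2-2x_i\operatorname{Re}z+x_i^2).$$
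Its derivative with respect to $\operatorname{Re}z\in[-t,t]$ at $\zeta$ is $-2B$. So $B=0$ if $\zeta\notin\mathbb R$, and $B\zeta\le0$ if $\zeta\in\mathbb R$. Hence $\kappa=t^2A-B\zeta\ge t^2A>0$, which is (1.1).

Using $\log y\le y-1$,
$$2\log\Bigl|\frac{P(z)}{P(\zeta)}\Bigr|\le A(|z|^2-t^2)-2B(\operatorname{Re}z-\operatorname{Re}\zeta).$$
If $B\ne0$, the last term equals $-B\zeta\,(2\operatorname{Re}(z/\zeta)-2)$, which is at most $-B\zeta\,(|z|^2/t^2-1)$. This proves (4.1). ∎

### 4.2. Proof of (a)

*Uniqueness.* Suppose $\zeta\ne\zeta'$ are $\alpha$-saddles. The identity
$$f_\zeta f_{\zeta'}=\frac{\zeta'f_\zeta-\zeta f_{\zeta'}}{\zeta'-\zeta}$$
gives $\int f_\zeta f_{\zeta'}\,d\mu=\alpha$. Hence $\int|f_{\zeta'}-\overline{f_\zeta}|^2d\mu\le0$. Since $I_\mu\neq\emptyset$, the measure $\mu$ charges $\mathbb R\setminus\{0\}$, and so $\zeta'=\bar\zeta$. This is impossible for distinct points of the closed upper half-plane.

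*Existence for $\mu=\mu_P$.* The function $u\mapsto\log\|P\|_{e^u}$ is convex by the three circles theorem. By (4.1) it is touched from above at $u=\log t$ by a smooth function of slope $\kappa$. So it is differentiable there, with derivative $\kappa$. Its limiting slopes are the order of $P$ at $0$ and $\deg P$. Therefore every $\kappa\in nI_\mu$ occurs, and Lemma 8 supplies the saddle. Moreover, with $\zeta=\zeta_\mu(\kappa/n)$,
$$\operatorname{cap}_\kappa(P)=|P(\zeta)|\,|\zeta|^{-\kappa}=|P(\mathrm i)|\,e^{ng_\mu(\kappa/n)}.\tag{4.2}$$
In particular $g_{\mu_P}$ is concave.

*General existence and continuity.* Every $\mu$ is a weak limit of measures of the form $\mu_P$. If $\mu_m\to\mu$ and $\alpha_m\to\alpha\in I_\mu$, then $\alpha_m\in I_{\mu_m}$ eventually, by the portmanteau theorem. Lemma 7 therefore gives existence for every $\mu$. Together with uniqueness it also gives
$$\zeta_{\mu_m}(\alpha_m)\to\zeta_\mu(\alpha),\qquad g_{\mu_m}(\alpha_m)\to g_\mu(\alpha).\tag{4.3}$$

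*Determination of $\mu$.* The function $\zeta_\mu$ is continuous and injective, and $G_\mu(\zeta_\mu(\alpha))=\alpha/\zeta_\mu(\alpha)$. If it takes a nonreal value on the given subinterval, then $G_\mu$ is known on an arc in the upper half-plane.

Otherwise its image is an open real interval $U$ not containing $0$. By (1.1), $\mu([t-\delta,t+\delta])\le\delta^2/t^2$ for $t\in U$ and $\delta>0$, so $\mu(U)=0$. Then $G_\mu$ is analytic across $U$ and is known there. In both cases the identity theorem determines $G_\mu$, and hence $\mu$. ∎

### 4.3. Proof of (1.2)

Cauchy's estimates give $M_k\le\operatorname{cap}_k(P)$. By (4.2), it remains to show that $\operatorname{cap}_k(P)\le3n^2M_k$. We adapt Gurvits's capacity method [G] to coefficients of arbitrary sign. We claim that for every real-rooted $P$ and every $k\ge2$,
$$\operatorname{cap}_k(P)\le e^{1/(k-1)}\operatorname{cap}_{k-1}(P'/k).\tag{4.4}$$

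This is trivial for constant $P$. Otherwise fix $t>0$, take $\zeta,\kappa$ from Lemma 8, and put $y=\kappa/k$. Apply (4.1) on the circle $|z|^2=t^2/y$ and use $|P(\zeta)|=t|P'(\zeta)|/\kappa$. This gives
$$\operatorname{cap}_k(P)\le\frac{\|P'/k\|_t}{t^{k-1}}\;y^{k/2-1}e^{k(1-y)/2}.$$
The supremum of the last factor over $y>0$ is $e$ if $k=2$, and $e(1-2/k)^{k/2-1}$ if $k>2$. It is at most $e^{1/(k-1)}$, because $\log\frac k{k-2}\ge\frac2{k-1}$. This proves (4.4).

Now let $1\le k<n$ and $m=n-k$. Iterate (4.4) and use $\sum_{j<k}1/j\le\log(2k)$. We get $\operatorname{cap}_k(P)\le2k\operatorname{cap}_1(P_1)$, where
$$P_1=\frac{P^{(k-1)}}{k!}=\frac{a_{k-1}}k+a_kx+\frac{k+1}2a_{k+1}x^2+\cdots.$$
The polynomial $P_1^*=x^{m+1}P_1(1/x)$ is real-rooted, and $\operatorname{cap}_m(P_1^*)=\operatorname{cap}_1(P_1)$. Iterating (4.4) again gives $\operatorname{cap}_m(P_1^*)\le2m\operatorname{cap}_1(P_2)$, where
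$$P_2=\frac{(P_1^*)^{(m-1)}}{m!}=\frac{k+1}{2m}a_{k+1}+a_kx+\frac{m+1}{2k}a_{k-1}x^2.$$
Finally,
$$\operatorname{cap}_1(P_2)\le|a_k|+\sqrt{\frac{(k+1)(m+1)}{km}\,|a_{k-1}a_{k+1}|}\le3M_k.$$
Hence $\operatorname{cap}_k(P)\le12km\,M_k\le3n^2M_k$. ∎

### 4.4. Proof of (1.3)

For fixed $P$ and $\kappa$, the condition that $\zeta$ be a $(\kappa/n)$-saddle does not depend on $n\ge\deg P$. So we may assume that $P=\prod_{i=1}^n(z-x_i)$. For $\kappa\in nI_\mu$ and $\zeta=\zeta_\mu(\kappa/n)$, put
$$\Lambda(\kappa)=\sum_i\log(\zeta-x_i)-\kappa\log\zeta.$$
As a function of $\kappa$, the point $\zeta$ is a continuous right inverse of the rational function $zP'/P$. It is therefore smooth off a finite set. The saddle equation gives
$$\Lambda'(\kappa)=-\log\zeta_\mu(\kappa/n)\tag{4.5}$$
off that set, and then everywhere by continuity. It thus suffices to prove
$$|V_k-\operatorname{Im}\Lambda(k)/\pi|<c.\tag{4.6}$$

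Take $p=P$ and $q=b_{n-k}$ in the multiplicative case, and put $\alpha=k/n$. Then $r$ is a multiple of $z^kP^{(k)}$. Descartes' rule of signs is exact for real-rooted polynomials, so $V_k=n\mu_r((0,\infty))$. By Theorem 2, (4.6) will follow from
$$\pi n\,\rho((0,\infty))=\operatorname{Im}\Lambda(k).\tag{4.7}$$

The tuple $Y(z)$ consists of $n-k$ copies of $z$ and $k$ copies of $\infty$. The fixed point equations become
$$z-\eta=(1-\alpha)(\omega-\eta),\qquad G_\mu(\omega)=\frac1{\omega-\eta}.$$
So $\xi:=\omega-z$ equals $\alpha/G_\mu(\omega)$, and both $\omega$ and $\xi$ lie in the upper half-plane. By the definition of $R$,
$$R=\frac{z^{-k}r(z)\,(\omega-\eta)^n}{P(\omega)(z-\eta)^{n-k}}.$$
Lemma 5 therefore gives
$$n\int\log(z-t)\,d\rho(t)=k\log z+\sum_i\log(\omega-x_i)-k\log\xi+\log\bigl(\alpha^k(1-\alpha)^{n-k}\bigr).\tag{4.8}$$
The branches agree because the arguments of $z-t$, $\omega-x_i$ and $\xi$ all tend to $\pi/2$ as $z\to\mathrm i\infty$.

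The function $f(x)=\xi/(\xi+z-x)$ satisfies
$$\int f\,d\mu=\alpha,\qquad\int|f|^2d\mu=\alpha\,\frac{\operatorname{Im}\xi}{\operatorname{Im}\omega}\le\alpha.$$
Let $z=\mathrm i\varepsilon$ with $\varepsilon\downarrow0$. By Lemma 7 and uniqueness of the saddle, $\xi$ and $\omega$ tend to $\zeta_\mu(\alpha)$, which is neither $0$ nor a zero of $P$. Dividing the real part of (4.8) by $\log\varepsilon$ gives $n\rho\{0\}=k$ in the limit. The imaginary part gives
$$\pi n\,\rho((0,\infty))+\frac\pi2\,n\rho\{0\}=\frac\pi2k+\operatorname{Im}\Lambda(k).$$
This is (4.7). ∎

### 4.5. Proof of (c)

Write $\mu_n=\mu_{P_n}$. The real part of (4.5) says that $g_{\mu_n}'=-\log|\zeta_{\mu_n}|$.

Assume 1. By (4.3), $\zeta_{\mu_n}\to\zeta_\mu$ and $g_{\mu_n}\to g_\mu$ locally uniformly on $I_\mu$. Hence $g_\mu'=-\log|\zeta_\mu|$. Part (b) now gives 2, with $C_n=|P_n(\mathrm i)|$, $g=g_\mu$ and $s'=\frac1\pi\arg\zeta_\mu$. Any other admissible $g$ and $s$ differ from these by constants, so $\zeta_\mu=\exp(-g'+\mathrm i\pi s')$. This argument also applies along subsequences.

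Assume 2. For each $\alpha\in J$ we have $M_{\lfloor\alpha n\rfloor}(P_n)\ne0$ eventually. Then $\lfloor\alpha n\rfloor$ lies between the order of $P_n$ at $0$ and $\deg P_n$. So every compact subset of $J$ eventually lies in $I_{\mu_n}$. By (1.2),
$$g_{\mu_n}(\lfloor\alpha n\rfloor/n)-g_{\mu_n}(\lfloor\beta n\rfloor/n)\to g(\alpha)-g(\beta)\qquad(\alpha,\beta\in J).$$
By concavity, $g_{\mu_n}'(\alpha)=-\log|\zeta_{\mu_n}(\alpha)|$ is then bounded in $n$ for each $\alpha\in J$.

Let $\mu$ be any subsequential limit of $\mu_n$. By Lemma 7 it has an $\alpha$-saddle $\zeta$ for every $\alpha\in J$. It cannot be carried by $\{0,\infty\}$, since (1.1) would then force $\alpha=\mu\{0\}$ for all $\alpha\in J$. Consequently
$$\mu\{0\}<\int|f_\zeta|^2d\mu\le\alpha,\qquad\mu\{\infty\}<\int|1-f_\zeta|^2d\mu\le1-\alpha.$$
Thus $J\subset I_\mu$. The implication already proved, applied along the subsequence, gives $\zeta_\mu=\exp(-g'+\mathrm i\pi s')$ on $J$. By (a), all subsequential limits coincide. Since $\hat{\mathbb R}$ is compact, $\mu_n$ converges. ∎
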